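# Phase-locked dissipative surface solitons in truncated gain-loss lattices with arbitrarily many rows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dissipative surface solitons (DSSs) in truncated lattices with linear gain and loss have been computed for up to three waveguide rows, and only in-phase states were found to be stable. We treat any number $N$ of well-separated rows analytically. One phase lag $\alpha$, computed from the soliton of a single row, decides which state is selected. If $\alpha$ lies within $\pi/4$ of $0$ or $\pi$, without equalling either, one fixed spacing supports an in-phase or out-of-phase DSS, respectively, for every $N$. The angle $\pi/4$ is sharp. With uniform absorption these states are exponentially stable whenever the single-row soliton is. In an explicit range of $\alpha$ we find all $2^{N-1}$ locked states and their instability indices. For weak gain and loss, the slope of power against propagation constant fixes the selected phase. Finally, we prove that an explicit defocusing lattice supports stable out-of-phase DSSs with any number of rows.

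## I. Introduction

Dissipative solitons must balance gain against loss as well as diffraction against nonlinearity, and this makes them isolated states that can act as attractors [1]. The edge of a lattice can pin them [2]. Nonlinear absorption is not required, because the Kerr effect can change the overlap of a beam with linear gain and loss until the net gain vanishes [3,4].

Huang, Wang, Liu, Fu and Dong [5] computed such states in two-dimensional lattices of one, two and three truncated rows. Under defocusing nonlinearity their in-phase states were stable, while their out-of-phase and antisymmetric states were unstable. They suggested that engineered arrays might stabilize out-of-phase states. This leaves open what selects the phase, whether the selection survives as rows are added, and whether it can be reversed.

Distant pulses can be reduced to finitely many modulation parameters [6,7], and for parabolic systems the reduction is uniform in the number of pulses [8]. Gain-pinned condensates have been modelled as Sakaguchi-Kuramoto oscillators [9]. Oscillating tails are known to make the preferred phase alternate with distance [10,11]. The ideal oscillator chain is also well studied, including its locked profiles [12–14], its stability criterion [15], and index counts for a related chain [16]. For lags between $0$ and $\pi/4$, its slowest relaxation rate is exponentially small in $N$ [17]. A perturbation argument based on that spectral gap would therefore need a spacing that grows with $N$.

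In this work we prove existence and phase stability for the full Schrödinger equation at a spacing independent of $N$. The proof combines a multiple-scattering estimate, which replaces parabolic smoothing, with a maximum principle that tolerates long-range couplings of either sign. We then classify the locked states, derive the selection rule, and reverse it in an explicit lattice. All results are analytical, and the proofs are in the Supporting Information.

## II. Model

We consider

$$i\Psi_z=-\tfrac12\Delta\Psi-\Big[\sum_{k=1}^N V(x,y-kd)+i\Gamma\Big]\Psi-\sigma|\Psi|^2\Psi,\tag{1}$$

where $\sigma=\pm1$ and $\Gamma\ge0$ is a uniform absorption. The row profile $V=V_r-iV_i$ is measurable, even in $y$, and satisfies $|V|\le Ce^{-y^2/w^2}$. The lattice of Ref. [5] has $\Gamma=0$ and

$$V=[p_r\cos^2x-i(p_i\sin2x+\gamma)]e^{-y^2/w^2}\quad(x\ge0),\qquad V=0\quad(x<0).$$

Let $\phi e^{i\beta z}$ be a DSS of one row centred at $y=0$, with $\beta>0$ and $\phi\in H^2(\mathbb R^2)$ even in $y$. Its perturbations obey $v_z=Lv$, where $L=L_\infty+B$ and

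$$L_\infty=\tfrac i2(\Delta-\kappa^2),\qquad Bv=i(Vv+2\sigma|\phi|^2v+\sigma\phi^2\bar v).$$

Here $\kappa^2=2(\beta-i\Gamma)$ and $\operatorname{Re}\kappa>0$. We use the real inner product $\langle u,v\rangle=\operatorname{Re}\int\bar uv$, and spectra refer to the complexified operators. Phase invariance gives $L(i\phi)=0$. The adjoint mode $\xi$ is defined by $L^*\xi=0$ and $\langle\xi,i\phi\rangle=1$. Put

$$f_u=\tfrac12(\kappa^2-\Delta)u,\qquad A[u]=\int e^{\kappa y}f_u\,dx\,dy .$$

The following hypotheses concern one row only.

- **(A)** Zero is an isolated, algebraically simple eigenvalue of $L$, and $A[\phi]A[\bar\xi]\ne0$.
- **(S)** The group $e^{zL}$ has no exponential growth for $z>0$.
- **(S+)** $\Gamma>0$, and $e^{zL}$ decays exponentially on the subspace $\langle\xi,v\rangle=0$.

For $\theta\in\mathbb R^N$ set $\phi_k=e^{i\theta_k}\phi(x,y-kd)$, define $\xi_k$ in the same way, and let $\Phi=\sum_k\phi_k$. Let $\|v\|_Y=\sup_n\|v\|_{H^2(\mathbb R\times[n,n+1])}$. A *locked DSS* is a solution $\psi e^{i(\beta+\omega)z}$ of Eq. (1) with

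$$\psi=\Phi+v\in H^2,\qquad\|v\|_Y+|\omega|\le c_0,\qquad\langle\xi_k,v\rangle=0\ \text{ for all }k.$$

The constant $c_0$ is small and independent of $N$ and $d$. The last condition only fixes $\theta$: by the implicit function theorem in $\ell^\infty$, it can be met for any $\psi$ close enough to some $\Phi$.

The phase steps are $s_k=\theta_{k+1}-\theta_k$. We call a locked DSS *in-phase* if all steps lie within $\pi/4$ of $0$, and *out-of-phase* if all lie within $\pi/4$ of $\pi$. Its *slow spectrum* is the spectrum of its linearization $L_\psi$ in $|\tau|\le r_0$. Here $r_0\le\min(\beta,1)/2$ is fixed so that this disc contains no nonzero spectrum of $L$.

## III. Results and discussion

### A. DSSs in a single truncated array

Define the coupling strength $\varepsilon>0$ and the lag $\alpha$ by

$$\varepsilon e^{-i\alpha}=-\int f_{\bar\xi}(x,y)\,\phi(x,y-d)\,dx\,dy .$$

Section S1 shows that, as $d\to\infty$,

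$$\varepsilon e^{-i\alpha}=-\frac{A[\phi]A[\bar\xi]}{\sqrt{2\pi\kappa d}}\,e^{-\kappa d}\,(1+o(1)).\tag{2}$$

Thus $\alpha=\alpha_\infty+d\operatorname{Im}\kappa+o(1)$ for a constant $\alpha_\infty$. Without absorption the lag converges. With any $\Gamma>0$ it rotates indefinitely.

The next two propositions verify (A) in two regimes and evaluate $\alpha_\infty$.

**Proposition 1 (weak gain and loss).** *Let $\Gamma=0$ and $V=V_r-i\mu W$. For $\mu=0$, let $u_\beta$ be a branch of real solitons, even in $y$. At $\beta=\beta_*>0$ assume:*

- *$L_+=\beta-\frac12\Delta-V_r-3\sigma u_\beta^2$ is invertible, and zero is an isolated simple eigenvalue of $L_-=L_++2\sigma u_\beta^2$;*
- *$U=\int u_\beta^2$ and $G=\int Wu_\beta^2$ satisfy $G=0$, $G'\neq0$ and $U'\ne0$, and $A[u_\beta]\ne0$.*

*Then for small $\mu>0$ there is a DSS satisfying (A), with an eigenvalue $\tau_1=2\mu G'/U'+o(\mu)$. If $\tau_1<0$, then as $\mu\to0$,*

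$$\alpha_\infty\to0\ \text{ if }U'<0,\qquad\alpha_\infty\to\pi\ \text{ if }U'>0 .$$

**Proposition 2 (gain threshold).** *Let $H=\frac12\Delta+V$ have an isolated, algebraically simple eigenvalue $\beta_0-i\Gamma_0$ with $\beta_0,\Gamma_0>0$. Let its eigenfunction $u$ be even in $y$, with $\int u^2=1$. Assume that $e^{izH}$ grows at a rate below $\Gamma_0$ on the subspace $\int uv=0$. Assume also that $\sigma\operatorname{Im}g>0$, where $g=\int|u|^2u^2$, and that $A[u]\ne0$ for $\kappa^2=2(\beta_0-i\Gamma_0)$.*

*Then for $\Gamma$ slightly below $\Gamma_0$ there is a DSS satisfying (A) and (S+). As $\Gamma\uparrow\Gamma_0$,*

$$\alpha_\infty\to\arg(-\sigma g)-2\arg A[u]+\tfrac12\arg\kappa .$$

### B. DSSs in arbitrarily many truncated arrays

**Theorem 1.** *Assume (A) and fix $0<\eta\le\pi/8$. There is $d_0$, independent of $N$, such that the following hold for $d\ge d_0$.*

*(a) Suppose $\eta\le|\alpha-\alpha_*|\le\pi/4-\eta$ modulo $2\pi$, where $\alpha_*=0$ or $\pi$. Then for every $N\ge2$ there is a locked DSS with*

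$$|s_k-\alpha_*|<|\alpha-\alpha_*|+\eta\quad\text{for all }k .$$

*Its slow spectrum lies in $\operatorname{Re}\tau<0$, apart from a simple eigenvalue at zero. Under (S), no linear perturbation grows faster than $e^{\eta z}$. Under (S+), every solution starting close enough to it in $H^2$ converges exponentially to a phase rotation of it.*

*(b) If $|\sin\alpha|\ge1/\sqrt2+\eta$ and $N\ge2/\eta$, there is no in-phase and no out-of-phase locked DSS.*

Part (b) shows that $\pi/4$ cannot be increased. Beyond that lag, only finitely many rows can be locked in either pattern. In part (a), the basin and the convergence rate may depend on $N$, but the spacing does not.

### C. Number of families and phase selection

**Theorem 2.** *Assume (A), and fix $N\ge2$ and $\eta>0$. Let $d$ be sufficiently large, and suppose*

$$(N-2)|\sin\alpha|\le\cos^2\alpha-\eta .\tag{3}$$

*Up to a common phase there are exactly $2^{N-1}$ locked DSSs, one for each choice of the signs of $\cos s_k$. The number of unstable slow eigenvalues of each equals the number of indices $k$ with $\cos s_k\cos\alpha<0$. Under (S+), exactly one of these DSSs is stable.*

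*Under (S), suppose also that an empty row amplifies, meaning that $L_\infty+iV$ has an isolated eigenvalue with positive real part. Then any stationary state close to $\Phi$ with some terms omitted, and with $\omega$ small, is linearly unstable.*

For weak gain and loss, Proposition 1 and Theorem 2 give the selection observed in Ref. [5], now for any fixed number of distant rows. On the defocusing branch of that work the power rises as $\beta$ falls. For such a branch $\alpha$ is near $0$, so each out-of-phase pair of neighbours contributes one unstable eigenvalue. The antisymmetric three-row state has a dark middle row, the situation covered by the last assertion. A branch with $U'>0$ selects the opposite pattern.

### D. Stable out-of-phase DSSs under defocusing nonlinearity

Let $\mathbf 1_D$ be the indicator function of the unit disc. Consider a truncated row of identical step-index guides with gain in the edge guide only:

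$$V(x,y)=2\sum_{n\ge0}\mathbf 1_D(x-n\ell,y)-i\mu\mathbf 1_D(x,y),\qquad\sigma=-1 .\tag{4}$$

**Theorem 3.** *For small $\mu>0$ and then large $\ell$, there is an interval of $\Gamma>0$ on which the row (4) has a DSS satisfying (A) and (S+). For each such $\Gamma$ there are two unbounded sequences of intervals of the spacing $d$ with the following properties.*

- *In the first, an exponentially stable in-phase DSS exists for every $N$.*
- *In the second, an exponentially stable out-of-phase DSS exists for every $N$.*

*For each fixed $N$ there are also spacings at which the out-of-phase DSS is the only stable locked state and the in-phase DSS has $N-1$ unstable eigenvalues.*

This theorem has no unverified spectral hypothesis. It shows that defocusing nonlinearity does not force in-phase selection, even for identical, aligned and equally spaced rows.

## IV. Conclusions

Phase selection among distant rows is governed by the lag in Eq. (2). Lags within $\pi/4$ of $0$ or $\pi$, other than these two values, allow phase-stable DSSs with arbitrarily many rows at one spacing. Larger lags limit the number of rows that can lock in either pattern. Uniform absorption makes both patterns accessible in the same defocusing medium.

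The results have three limits. The threshold $d_0$ is not computed, so we make no claim at the spacing $d=4.5$ of Ref. [5]. Hypotheses (A) and (S) are not proved for the particular row used there. For $\Gamma=0$ we control the slow spectrum exactly, but bound all other growth rates only by a quantity that vanishes as $d\to\infty$.

## Supporting Information

### S1. Tails and coupling

Since zero is an isolated eigenvalue, $\phi$ and $\xi$ decay exponentially in all directions, by the Combes-Thomas argument [18] and elliptic regularity. Both are even in $y$. For $u=\phi$ or $\bar\xi$, the equations give

$$|f_u|\le C(|V|+|\phi|^2)|u|,\qquad u=\pi^{-1}K_0(\kappa|\cdot|)*f_u .$$

Iterating, and interpolating with the isotropic bound, gives $|u|\le Ce^{-\kappa'|y|-\nu|x|}$ for every $\kappa'<\operatorname{Re}\kappa$ and some $\nu>0$. Hence $|f_u|\le Ce^{-2\operatorname{Re}\kappa|y|-\nu|x|}$. Now

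$$-\varepsilon e^{-i\alpha}=\pi^{-1}\iint f_{\bar\xi}(\mathbf r)\,K_0(\kappa|\mathbf r-\mathbf r'-d\mathbf e_y|)\,f_\phi(\mathbf r')\,d\mathbf r\,d\mathbf r' .$$

On $|y-y'|\le d/2$, use $K_0(\zeta)\sim(\pi/2\zeta)^{1/2}e^{-\zeta}$ and dominated convergence. The remaining region contributes an exponentially smaller amount. This proves Eq. (2).

Let $B_k$ be the translated and phase-rotated copy of $B$ at row $k$. From $B^*\xi=-L_\infty^*\xi$ and integration by parts,

$$\langle\xi_k,B_k\phi_l\rangle=\varepsilon\sin(\theta_l-\theta_k-\alpha),\qquad l=k\pm1 .\tag{5}$$

Fix $\kappa'\in(\frac12\operatorname{Re}\kappa,\operatorname{Re}\kappa)$ and put $\rho=e^{-\kappa'd}$, so that $\rho^2\ll\varepsilon\ll\rho$. Powers of $d$ are absorbed by using the tail bound with a slightly larger exponent. In Sections S2–S5, constants are independent of $N$, $\theta$ and large $d$ unless stated otherwise. The symbol $\delta$ denotes a quantity tending to zero as $d\to\infty$, with the same uniformity.

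### S2. A resolvent bound independent of the number of rows

**Lemma 1.** *Let $\Sigma\subset\{\operatorname{Re}\tau\ge\eta-\Gamma\}\cup\{|\tau|\le\beta/2\}$ for some $\eta>0$. Take finitely many operators $B'$ such that $e^{\nu|y|}B'e^{\nu|y|}$ is bounded on $L^2$ and $\|(\tau-L_\infty-B')^{-1}\|\le M$ on $\Sigma$. Place a phase-rotated copy $B_k'$ of one of them at each row. Then there are $M'$ and $c>0$ such that, for large $d$,*

$$\Big\|\Big(\tau-L_\infty-\sum_kB'_k-E\Big)^{-1}\Big\|\le M'\qquad(\tau\in\Sigma,\ \|E\|\le c).$$

*The number of rows is arbitrary and may be infinite.*

*Proof.* Take the Fourier transform in $x$, with variable $p$. The two components of $R_\infty=(\tau-L_\infty)^{-1}$ have kernels $\mp ie^{-q|y-y'|}/q$, where

$$q^2=p^2+2\beta\mp2i(\Gamma+\tau),\qquad\operatorname{Re}q>0 .$$

We have $|q|\operatorname{Re}q\ge\max(\frac12|\operatorname{Im}q^2|,\operatorname{Re}q^2)\ge m$ on $\Sigma$, with $m=\min(\eta,\beta)$. Schur's test gives $\|R_\infty\|\le2/m$.

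Let $\chi_k$ be the indicator of $|y-kd|\le y_0$, with $d\ge4y_0$. Put $b_k=\chi_kB_k'\chi_k$ and $b=\sum b_k$. The exponential weights and the Cauchy-Schwarz inequality give $\|\sum B_k'-b\|\le Ce^{-\nu y_0}$. For large $y_0$, the resolvent $R_k=(\tau-L_\infty-b_k)^{-1}$ is therefore bounded by $2M$.

Set $R_{\rm d}=\sum_k\chi_kR_\infty\chi_k$ and $R_{\rm o}=\sum_{k\ne l}\chi_kR_\infty\chi_l$. On functions supported in the strips, $I-bR_{\rm d}$ is block diagonal. Its inverse has blocks $I+b_kR_k\chi_k$, bounded independently of $y_0$. Schur's test also gives

$$\|R_{\rm o}\|\le\sup_p\frac{4y_0}{|q|}\sum_{n\ge1}e^{-nd\operatorname{Re}q/2}\le\frac{8y_0}{md}.$$

For $d\gg y_0$ it follows that

$$(\tau-L_\infty-b)^{-1}=R_\infty+R_\infty[I-b(R_{\rm d}+R_{\rm o})]^{-1}bR_\infty$$

exists, with a bound independent of $y_0$. Choose $y_0$ large and $c$ small, and restore the tails and $E$ by a Neumann series. ∎

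### S3. Reduction to the phases

Put $e_k=i\phi_k$ and $\Pi=\sum_ke_k\langle\xi_k,\cdot\rangle$. Subtracting $i\phi\langle\xi,\cdot\rangle$ from $L$ moves its zero eigenvalue to $-1$. Lemma 1 therefore bounds the resolvent of $L_\infty+\sum B_k-\Pi$, and of its small perturbations, on $|\tau|\le r_0$.

These resolvents map $L^2$ to $H^2$ with uniform bounds. Conjugation by $e^{h(y)}$, with $h'$ and $h''$ small, changes the operators only slightly as maps from $H^2$ to $L^2$. Hence the resolvents decay like $e^{-\nu|n-n'|}$ between the unit strips $n$ and $n'$. In particular, they map the $L^2$ analogue $Y_0$ of $Y$ boundedly into $Y$.

Write the stationary equation as $F(\psi,\omega)=0$, where

$$F=i\Big[\tfrac12\Delta+\sum_kV(x,y-kd)+i\Gamma-\beta-\omega+\sigma|\psi|^2\Big]\psi .$$

The tail bounds give $\|F(\Phi,0)\|_{Y_0}=O(\rho)$ and $\partial_\psi F(\Phi,0)=L_\infty+\sum B_k+O(\rho)$. By contraction, for $|\omega|\le c_0$ the equation

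$$F(\Phi+v,\omega)=\Pi v\tag{6}$$

has a unique small solution in $Y$, and $\|v\|_Y\le C(\rho+|\omega|)$. On the same ball the map also contracts in $H^2$, so $v\in H^2$. Locked DSSs correspond exactly to the common zeros of $c_k=\langle\xi_k,v\rangle$.

Pair Eq. (6) with $\xi_k$. The right side is $c_k+O(\rho\|v\|_Y)$. The left side has four contributions.

- The term linear in $v$ is $O(\rho\|v\|_Y)$, because $(L_\infty+B_k)^*\xi_k=0$.
- The frequency shift gives $-\omega+O(|\omega|(\rho+\|v\|_Y))$.
- The higher powers of $v$ give $O(\|v\|_Y^2)$.
- The residual $F(\Phi,0)$ gives the two terms in Eq. (5). Every other product in it contains at least two inter-row overlaps and contributes $O(\rho^2)$.

Thus $c_k=\varepsilon f_k-\omega+O(\rho^2+\omega^2)$, where

$$f_k=\sin(s_k-\alpha)-\sin(s_{k-1}+\alpha),\qquad s_0:=-\alpha,\quad s_N:=\alpha .$$

For small $c_0$, every zero has $|\omega|<3\varepsilon$. With $\omega=\varepsilon\Omega$, locked DSSs are therefore the solutions of

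$$f_k-\Omega+r_k(s,\Omega)=0\quad(1\le k\le N),\qquad|r_k|\le\delta\ \text{ for }|\Omega|\le3 .\tag{7}$$

Differentiating Eq. (6) gives $\partial_{\theta_j}v=O(\rho)$ and $\partial_\omega v=O(1)$. The same estimates then show that $r\to0$ in $C^1$ for fixed $N$.

### S4. The slow eigenvalue problem

For a locked DSS, $L_\psi=L_\infty+\sum B_k+O(\rho)$. Let $R(\tau)=(\tau-L_\psi+\Pi)^{-1}$ and $M_{kl}=\langle\xi_k,R(\tau)e_l\rangle$. By the Weinstein-Aronszajn formula [19], the slow spectrum consists of the zeros of $\det(I-M(\tau))$, with their algebraic multiplicities. Define

$$n_l=(L_\psi-\Pi+1)e_l,\qquad n_k^*=(L_\psi-\Pi+1)^*\xi_k,$$

$$S_{kl}=\langle\xi_k,e_l\rangle-\delta_{kl},\qquad\Lambda_{kl}=\langle\xi_k,L_\psi e_l\rangle,\qquad T_{kl}(\tau)=\langle n_k^*,R(\tau)n_l\rangle .$$

Use $(1+\tau)Re_l=e_l+Rn_l$, its adjoint counterpart, and $\langle\xi_k,n_l\rangle=(\Lambda-S-S^2)_{kl}$. This gives the exact identity

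$$Z(\tau):=(1+\tau)^2(I-M)=\tau(1+\tau)I-\tau S-\Lambda+S^2-T(\tau).\tag{8}$$

The functions $n_l$ and $n_k^*$ are $O(\rho)$ and exponentially localized at their rows. So the entries of $S$ are $O(\rho)$, and those of $S^2$ and $T$ are $O(\rho^2)$. As in Section S3, Eq. (5) gives

$$\Lambda_{k,k+1}=\varepsilon a_k+O(\rho^2),\qquad\Lambda_{k+1,k}=\varepsilon b_k+O(\rho^2),$$

where $a_k=\cos(s_k-\alpha)$ and $b_k=\cos(s_k+\alpha)$. The other off-diagonal entries of $\Lambda$ are $O(\rho^2)$. By the tail bounds and the decay of $R$, all off-diagonal entries in Eq. (8) are also $O(e^{-\nu d|k-l|})$.

Phase invariance determines the diagonal. Since $L_\psi(i\psi)=0$, the vector with components $\langle\xi_l,i\psi\rangle=1+O(\rho)$ lies in the kernel of $Z(0)$. Conjugate $Z$ by the diagonal matrix with these entries. Then $Z(0)=-\varepsilon(J+X)$, where $X$ has zero row sums and

$$(Ju)_k=a_k(u_{k+1}-u_k)+b_{k-1}(u_{k-1}-u_k),\qquad a_N=b_0=0 .$$

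For bounded $|k-l|$ use the $O(\rho^2)$ estimate, and for larger $|k-l|$ use the exponential one. Together they give

$$|X_{kl}|\le\delta^{1+|k-l|}.\tag{9}$$

Taylor expansion of Eq. (8) yields $Z(\tau)=Z(0)+\tau[I+S_0+\tau Z_2(\tau)]$. Here $S_0$ is real, and both $S_0$ and $Z_2-I$ obey the bound (9).

In the $\ell^\infty$ operator norm, $\|S_0+\tau Z_2\|\le3/4$ and $\|J+X\|\le5$. Every slow eigenvalue therefore has the form $\tau=\varepsilon t$, where $|t|\le20$ and

$$(J+X)u=t(I+S_0+tS_1)u\quad\text{for some }u\ne0 .\tag{10}$$

The complex matrix $S_1=\varepsilon Z_2$ also obeys (9).

### S5. Proof of Theorem 1

**Lemma 2.** *Suppose $a_k,b_k\in[m,1]$ with $m>0$. Let $X$ and $S_0$ be real, let $X$ have zero row sums, and let $X,S_0,S_1$ obey (9). If $\delta$ is small in terms of $m$ alone, the only root of Eq. (10) with $\operatorname{Re}t\ge0$ and $|t|\le20$ is $t=0$. This root is simple.*

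*Proof.* The matrix $J+X$ may have negative off-diagonal entries, so we first average it. Let $h=1/100$ and $P=(I-hJ)^{-1}$, a stochastic matrix with positive entries. The identity $P(I-hJ)=I$ gives

$$\sum_{l\ne k}P_{kl}\le2h,\qquad P_{k,l\pm1}\le\frac{1+2h}{hm}P_{kl}.$$

Consequently $|(PX)_{kl}|\le3\delta P_{kl}$ for small $\delta$, and the same holds for $S_0$ and $S_1$.

Normalize $u$ so that $u_k=1=\max_l|u_l|$. Multiply Eq. (10) by $P$ and use $PJ=(P-I)/h$. Row $k$ reads

$$\sum_{l\ne k}w_l(u_l-1)=t\Big[v+\sum_lv_l(u_l-1)\Big]+\zeta t^2 .\tag{11}$$

The coefficients satisfy

$$\frac{P_{kl}}{2h}\le w_l\le\frac{2P_{kl}}h,\qquad0\le v_l\le2P_{kl},\qquad v=\sum_lv_l\ge1-3\delta,\qquad|\zeta|\le3\delta .$$

Put $Q=h^{-1}\sum_lP_{kl}|u_l-1|^2$. Then $\sum_lP_{kl}|u_l-1|\le\min(4h,h\sqrt{2Q})$. Taking moduli in Eq. (11) gives $|t|/2\le3\sqrt Q$.

Since $|u_l|\le1$, we have $\operatorname{Re}(1-u_l)\ge|u_l-1|^2/2$. Taking real parts in Eq. (11) now gives

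$$-Q/4\ \ge\ v\operatorname{Re}t-(18h+108\delta)Q .$$

For $\operatorname{Re}t\ge0$ and small $\delta$, this forces $Q=0$. Hence $t=0$ and $u$ is constant.

Finally, $P(J+X)$ has zero row sums and positive off-diagonal entries, so it has a positive left null vector. The vector $P(I+S_0)\mathbf 1$ is positive too. Their pairing is nonzero, so the root is simple. ∎

*Existence.* Adding $k\pi$ to $\theta_k$ shifts $\alpha$ by $\pi$ in Eq. (7), and reversing all signs changes $\alpha$ to $-\alpha$. We may thus assume $\eta\le\alpha\le\pi/4-\eta$. Put $s_+=\alpha+\eta$ and $s_-=\alpha+\eta/2$, and consider the box $|s_k|\le s_+$, $|\Omega|\le3$. On it, $\sin(s\pm\alpha)$ is increasing in $s$.

We claim that Eq. (7) has no zero on the boundary of the box. Clearly any zero has $|\Omega|\le2+\delta$. Suppose $s_k=s_+$ for some $k$. Since $s_{k-1}\le s_+$, equation $k$ gives

$$\Omega\ge-2\sin\alpha\cos s_+-\delta .$$

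If $s_j\ge s_-$, equation $j+1$ then gives

$$\sin(s_{j+1}-\alpha)\ge\sin(s_--\alpha)+2\sin\alpha\,(\cos s_--\cos s_+)-2\delta .$$

For $\delta$ small in terms of $\eta$, this implies $s_{j+1}\ge s_-$. By induction $s_N\ge s_-$, contradicting $s_N=\alpha$. Reversing the order of the rows excludes $s_k=-s_+$.

The claim remains true while $r$ is scaled to zero, and then while $\alpha$ is decreased to zero with $s_\pm$ fixed. At $\alpha=0$ the only zero is $s=0$, $\Omega=0$, and it is nondegenerate. The Brouwer degree is therefore $\pm1$, so Eq. (7) has a solution inside the box.

*Stability.* In the box, $a_k,b_k\ge\sin\eta$. Lemma 2 proves the assertion about the slow spectrum.

We use the Gearhart-Prüss theorem [20]: a strongly continuous semigroup on a Hilbert space decays exponentially if and only if its resolvent exists and is bounded on $\operatorname{Re}\tau\ge0$. Under (S), Lemma 1 with $\Sigma=\{\operatorname{Re}\tau\ge\eta\}$ then gives the growth bound.

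Under (S+), apply Lemma 1 with $\Sigma=\{\operatorname{Re}\tau\ge-\eta',\ |\tau|\ge r_0\}$ for a small $\eta'\in(0,\Gamma)$. Together with the slow spectrum, this shows that $e^{zL_\psi}$ decays exponentially on the spectral complement of $i\psi$. The decay also holds in $H^2$, the domain of $L_\psi$.

Write $\Psi=e^{i(\beta+\omega)z+i\vartheta(z)}(\psi+v)$ with $v$ in that complement. Since $H^2(\mathbb R^2)$ is an algebra,

$$\vartheta'=O(\|v\|_{H^2}^2),\qquad v_z=L_\psi v+O(\|v\|_{H^2}^2).$$

Duhamel's formula gives exponential decay of small $v$ and convergence of $\vartheta$.

*Part (b).* Summing Eq. (7) gives $N\Omega=-2\sin\alpha\sum_{k<N}\cos s_k+\sum_kr_k$. For an in-phase or out-of-phase state, it follows that

$$|\Omega|\ge(1+\sqrt2\,\eta)(1-1/N)-\delta\ge1+\eta/2-\delta .$$

The first equation in (7) gives $|\Omega|\le1+\delta$, a contradiction for large $d$. ∎

### S6. Proof of Theorem 2

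First take $r=0$. Summing the first $k$ equations in (7), and eliminating $\Omega$ by the full sum, gives

$$\sin s_k\cos\alpha=2\sin\alpha\Big[\frac{N-k}N\sum_{j<k}\cos s_j+\frac{N-2k}{2N}\cos s_k-\frac kN\sum_{k<j<N}\cos s_j\Big].$$

With $n=|N-2k|$, the moduli of the coefficients in brackets add up to $N/2-1-n(n-1)/(2N)$, which is at most $N/2-1$. Condition (3) therefore implies $|\sin s_k|<|\cos\alpha|$. Hence

$$a_kb_k=\cos^2s_k-\sin^2\alpha>0,$$

and $a_k$ has the sign of $a_k+b_k=2\cos s_k\cos\alpha$.

Choose positive weights with $m_{k+1}b_k=m_ka_k$. In these weights $J$ is symmetric, with quadratic form $-\sum_km_ka_k|u_{k+1}-u_k|^2$. By Sylvester's law its zero eigenvalue is simple, and it has as many positive eigenvalues as there are negative $a_k$. Also $\mathbf 1$ is not in its range. Every solution $(s,\Omega)$ is thus nondegenerate.

Condition (3) persists as $\alpha$ moves to the nearer of $0$ and $\pi$. There the solutions are $\Omega=0$ and $s_k\in\{0,\pi\}$. By compactness and nondegeneracy, the count $2^{N-1}$ and the signs of $\cos s_k$ are constant along this path. The $C^1$ convergence $r\to0$ transfers both to Eq. (7).

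For fixed $N$, the roots of Eq. (10) approach the eigenvalues of $J$, and the root near zero is exactly zero. This gives the index. Under (S+), the state of index zero is stable by the argument in Section S5.

Now consider a state with a dark row. Take a small circle in $\operatorname{Re}\tau>0$ around the eigenvalue of the empty row. Lemma 1, with $B'=B$ or $iV$, bounds the resolvent of $L_\psi$ by $M'$ on this circle. If there were no spectrum inside, the maximum principle would give the same bound at the centre. But the empty-row eigenfunction, translated to the dark row, is an approximate eigenvector with error below $1/M'$. This contradiction proves instability. ∎

### S7. Proofs of Propositions 1 and 2

In both proofs, a two-dimensional spectral subspace of $L$ stays isolated as the parameter varies. The decay estimates of Section S1 are then uniform, so convergence of its elements implies convergence of $A[\cdot]$.

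*Proposition 1.* Let $u=u_{\beta_*}$, and let $F$ now be the single-row stationary map. At $\mu=0$,

$$L(v_1+iv_2)=L_-v_2-iL_+v_1 .$$

Its kernel is spanned by $iu$, and its range is the orthogonal complement of $u$. The implicit function theorem therefore solves $F(\phi)=tu$, $\langle iu,\phi\rangle=0$ for $(\phi,t)$ in terms of $(\beta,\mu)$.

The power identity $\langle\phi,F(\phi)\rangle=\mu\int W|\phi|^2$ shows that $t=0$ when $\int W|\phi|^2=0$. Since $G'\ne0$, this equation determines $\beta(\mu)$ and gives the DSS. Differentiating the power identity at the DSS gives

$$\langle\phi,Lv\rangle=2\mu\langle W\phi,v\rangle .$$

At $\mu=0$, zero has algebraic multiplicity two, because $L\partial_\beta u=iu$ and $U'\ne0$. For small $\mu$, the corresponding subspace has a basis $i\phi,v$ with $Lv=i\phi+\tau_1v$ and $v\to\partial_\beta u$. Pairing with $\phi$ gives

$$\tau_1=\frac{2\mu\langle W\phi,v\rangle}{\langle\phi,v\rangle}=\frac{2\mu G'}{U'}+o(\mu).$$

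So zero is simple for small $\mu>0$. Moreover, $\langle\tau_1\xi,i\phi\rangle=\tau_1\to0$ and $\langle\tau_1\xi,v\rangle=-1$. The limiting adjoint subspace is spanned by $u$ and $i\partial_\beta u$, so $\tau_1\xi\to-2u/U'$. Hence

$$-\tau_1A[\phi]A[\bar\xi]\to2A[u]^2/U' .$$

Since $A[u]$ is real and nonzero, Eq. (2) gives the stated limits. ∎

*Proposition 2.* Treat $\beta-i\Gamma$ as a complex unknown. The standard bifurcation from a simple eigenvalue [21] gives, for small $a>0$,

$$\phi=au+O(a^3),\qquad\beta-i\Gamma=\beta_0-i\Gamma_0+\sigma ga^2+O(a^4).$$

Thus $\Gamma<\Gamma_0$. On the spectral subspace near $\{\zeta u:\zeta\in\mathbb C\}$, the operator $L$ acts as

$$\zeta\mapsto i\sigma ga^2(\zeta+\bar\zeta)+O(a^4).$$

Its eigenvalues there are $0$ and $-2\sigma a^2\operatorname{Im}g+O(a^4)<0$. Away from them, the resolvent bound at $a=0$ survives the bounded $O(a^2)$ perturbation. The Gearhart-Prüss theorem gives (S+).

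To leading order, the normalized left null functional is $\operatorname{Re}(\bar g\zeta)/(a\operatorname{Im}g)$. Hence $a\bar\xi\to\bar gu/\operatorname{Im}g$, and

$$A[\phi]A[\bar\xi]\to A[u]^2\,\bar g/\operatorname{Im}g .$$

This proves (A) and the formula for $\alpha_\infty$. ∎

### S8. Proof of Theorem 3

We check the hypotheses of Proposition 2, first for the edge guide alone and then for the full row.

*The edge mode.* The guide $H_0=\frac12\Delta+2\cdot\mathbf 1_D$ has normalized frequency $2$, below the first zero of $J_0$. It therefore has exactly one positive eigenvalue $\beta_0$. The normalized eigenfunction $u_0>0$ is radial and strictly decreasing.

There are no other $L^2$ eigenfunctions. Negative eigenvalues are excluded by Rellich's theorem. A zero eigenvalue would require $J_{l-1}(2)=0$ for some $l\ge2$, which is false.

Let $w_0=\int_Du_0^2\in(0,1)$. The operator $H_\mu=H_0-i\mu\mathbf 1_D$ has the eigenvalue $\beta_0-i\mu w_0+O(\mu^2)$. Its eigenfunction is $u=u_0(1+i\mu\zeta)+O(\mu^2)$, where $\zeta$ is real and radial, $\int u_0^2\zeta=0$, and

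$$\tfrac12ru_0^2\zeta'(r)=\int_0^r(\mathbf 1_D-w_0)u_0^2\,r'\,dr'>0 .$$

So $\zeta$ increases while $u_0^2$ decreases. Chebyshev's integral inequality gives, for small $\mu$,

$$\operatorname{Im}g=2\mu\int u_0^4\zeta+O(\mu^2)<0 .$$

Also $A[u]\to2\int_De^{\kappa y}u_0>0$ as $\mu\to0$.

*The edge mode dominates.* We claim that for small $\mu$ the resolvent of $iH_\mu$ is bounded on the set

$$\operatorname{Re}\tau\ge\mu w_0/2,\qquad|\tau-i\beta_0|\ge\beta_0/2 .$$

Otherwise there are $\mu_n\to0$, points $\tau_n$ in these sets, and unit vectors $v_n$ with $\|(\tau_n-iH_{\mu_n})v_n\|=o(\mu_n)$. Pairing with $v_n$ gives

$$\operatorname{Re}\tau_n=\mu_n\int_D|v_n|^2+o(\mu_n).$$

Hence $\liminf\int_D|v_n|^2\ge w_0/2$, and $(H_0-E_n)v_n\to0$ with $E_n=\operatorname{Im}\tau_n$.

If $E_n$ has a finite accumulation point, local compactness produces an eigenfunction of $H_0$ with eigenvalue different from $\beta_0$. This is impossible, so $E_n\to-\infty$. Agmon's estimate [22] states that

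$$\|\mathbf 1_D(\tfrac12\Delta-E\pm i)^{-1}\mathbf 1_D\|=O(|E|^{-1/2}).$$

By the resolvent identity, $\|\mathbf 1_D(\frac12\Delta-E+i)^{-1}\|\to0$. Since $(\frac12\Delta-E_n+i)v_n$ is bounded, $\mathbf 1_Dv_n\to0$, a contradiction.

Inside the excluded disc there is only the simple perturbed eigenvalue. The edge guide therefore satisfies the hypotheses of Proposition 2. Fix such a $\mu$.

*The remaining guides.* Let $\beta-i\Gamma$ be the edge eigenvalue, and let $\Sigma=\{\operatorname{Re}\tau\ge-\eta'\}$ with $\eta'>0$ small. In the edge guide, subtract the spectral projection $u\int u\,(\cdot)$, which moves the zero eigenvalue to $-1$. Each other guide gives a skew-adjoint operator minus $\Gamma$, so its resolvent is bounded on $\Sigma$. Lemma 1, with $x$ and $y$ exchanged, bounds the resolvent $R_\ell$ of the modified row uniformly for large $\ell$.

The other guides overlap exponentially little with $u$. Hence, uniformly on $\Sigma$ as $\ell\to\infty$,

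$$R_\ell u=\frac u{1+\tau}+o(1),\qquad1-\int uR_\ell u=\frac\tau{1+\tau}+o(1).$$

Restore the projection. By Rouché's theorem the row has exactly one eigenvalue in $\Sigma$, it is simple and near zero, and the resolvent is bounded away from it. The eigenfunction is even in $y$ and converges to $u$. It decays exponentially, uniformly in $\ell$, by the conjugation argument of Section S3 applied in both variables. Thus $g$ and $A[u]$ converge, and Proposition 2 applies to the row (4).

Finally, $\Gamma>0$ gives $\operatorname{Im}\kappa\ne0$. By Eq. (2), $\alpha(d)$ passes through both windows of Theorem 1(a) infinitely often. For fixed $N$, choose a large $d$ with $\alpha(d)$ sufficiently close to $\pi$. Then all steps of all locked states are close to $0$ or $\pi$, and Theorem 2 gives the last assertion. ∎
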